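# Functions with quasiconvex slope are convex, under sharp growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulmezaoud, Daniilidis and Lê proved that a continuous function on a Banach space is convex if it is bounded below and some power $s_f^m$, $m\ge1$, of its De Giorgi slope is finite and convex. We show that quasiconvexity of $s_f$ suffices. The function and its slope may take the value $+\infty$, the function may tend to $-\infty$ at any sublogarithmic rate, and the space may be any complete metric space with a conical bicombing. The logarithmic threshold is sharp, even for convex slopes on $(\mathbb R^6,\|\cdot\|_1)$. In Hilbert spaces the threshold is linear, and we give a necessary and sufficient condition for a lower semicontinuous function with quasiconvex slope to be convex.

## 1. Introduction

Let $(X,d)$ be a metric space and $f:X\to(-\infty,+\infty]$. The De Giorgi slope of $f$ is
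$$
s_f(x)=\limsup_{y\to x}\frac{(f(x)-f(y))^+}{d(x,y)}\quad\text{if } f(x)<\infty,\qquad s_f(x)=+\infty\quad\text{otherwise.}
$$

### Previous results

Boulmezaoud, Cieutat and Daniilidis [2, Corollary 3.17] proved that a $C^2$ function on a Hilbert space is convex if it is bounded below and $\|\nabla f\|^2$ is convex. To our knowledge, the strongest result of this kind so far is the following.

> **Theorem** (Boulmezaoud–Daniilidis–Lê [3, Theorem 2.12]). Let $X$ be a Banach space and let $f:X\to\mathbb R$ be continuous and bounded below. If $s_f^m$ is real-valued and convex for some $m\ge1$, then $f$ is convex.

They deduce uniqueness, up to a constant, of continuous solutions of $s_f=\ell$ that are bounded below, when $\ell$ is continuous and $\ell^m$ is convex [3, Proposition 4.5].

For functions unbounded below, Daniilidis, Salas and Tapia-García [4] ask whether a lower semicontinuous (lsc) convex function on a Hilbert space is determined, up to a constant, by its slope and its *Crandall–Pazy direction*. This direction is the element of least norm in the closure of the range of $\partial f$. They prove that the answer is yes for $C^{1,1}_{\rm loc}$ functions, and also when the direction is attained.

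### Setting

A *conical bicombing* [5] on $X$ assigns to each pair $x,y$ a constant-speed geodesic $t\mapsto[x,y]_t$, $t\in[0,1]$, from $x$ to $y$, such that
$$
d([x,y]_t,[x',y']_t)\le(1-t)\,d(x,x')+t\,d(y,y').\tag{1}
$$
In a Banach space we always take $[x,y]_t=(1-t)x+ty$. Busemann spaces, and in particular CAT(0) spaces, are further examples.

A function $h$ is *convex* if $h([x,y]_t)\le(1-t)h(x)+th(y)$ for all $x,y$ and $0<t<1$. It is *quasiconvex* if $h([x,y]_t)\le\max\{h(x),h(y)\}$ for all such $x,y,t$.

We replace continuity of $f$ by lower semicontinuity together with the following condition.

**(S)** Whenever $s_f(x)$ and $s_f(y)$ are finite, $t\mapsto f([x,y]_t)$ is continuous on $[0,1]$.

Every continuous function satisfies (S), and so does every lsc convex function on a Banach space. Some such condition is needed: the function equal to $x^2$ for $x\ne0$ and to $-1$ at $0$ has convex slope [3, Remark 2.13].

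### New results

**Theorem A.** *Let $X$ be a complete metric space with a conical bicombing, and let $o\in X$. Let $f:X\to(-\infty,+\infty]$ be proper and lsc, satisfy (S), and have quasiconvex slope. If $\kappa\ge0$ and $f+\kappa\log(1+d(o,\cdot))$ is bounded below, then*
$$
f([x,y]_t)\le(1-t)f(x)+tf(y)+2\kappa\qquad(x,y\in X,\ 0<t<1).
$$
*In particular, $f$ is convex if it is bounded below, or more generally if*
$$
f+\varepsilon\log(1+d(o,\cdot))\ \text{ is bounded below for every }\varepsilon>0.\tag{L}
$$

**Theorem B.** *Let $H$ be a real Hilbert space, and let $f:H\to(-\infty,+\infty]$ be proper and lsc, with quasiconvex slope. Then $f$ is convex if and only if it satisfies (S) and there is $v\in H$ such that*
$$
\|v\|\le\inf s_f\quad\text{and}\quad f-\langle v,\cdot\rangle+\varepsilon\|\cdot\|\ \text{ is bounded below for every }\varepsilon>0.\tag{G}
$$

Taking $v=0$ shows that in a Hilbert space the logarithm in (L) can be replaced by the norm. This is optimal, since $-\varepsilon\|x\|$ has constant slope. For general norms, (L) is already optimal.

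**Theorem C.** *For every $\kappa>0$ there is a nonconvex, locally Lipschitz function $f$ on $(\mathbb R^6,\|\cdot\|_1)$ such that $s_f$ is convex and Lipschitz, and $f+\kappa\log(1+\|\cdot\|_1)$ is bounded below.*

**Corollary D.** *Let $f,g$ be proper lsc functions on a Banach space that satisfy (S) and have the same quasiconvex slope. Suppose that both satisfy (L), or that the space is a Hilbert space and both satisfy (G) with the same $v$. Then $f=g+c$ for a constant $c$.*

Convexity of $s_f^m$ implies quasiconvexity of $s_f$, so Theorem A contains the theorem of [3]. The gain is strict even for continuous functions bounded below. For example, Theorem A applies to $\sqrt{1+x^2}$, which [3, Remark 2.13] gives as a convex function that its criterion does not detect. It also applies to distance functions of closed convex sets, whose slopes take only the values $0$ and $1$. On the real line, every proper lsc convex function has quasiconvex slope. Remark 7 gives a sense in which quasiconvexity is the weakest possible hypothesis.

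Corollary D extends [3, Proposition 4.5]. It also answers the question of [4] for quasiconvex slopes, with no smoothness or attainment assumption, because a convex function satisfies (G) with $v$ equal to its Crandall–Pazy direction (Section 4.1).

### Method and standard tools

From [3] we take the idea of following the convexity defect while two points descend. There the two descents are synchronized by time. We synchronize them by the value of the slope, so that only the sublevel sets of $s_f$ matter. We also replace descent curves by finite chains given by Ekeland's principle. Theorem B needs one more ingredient, a stability estimate for the classical Pasch–Hausdorff envelope (Lemma 3).

Besides elementary convex analysis, we use two standard facts.

* **Ekeland's principle** [6]. Let $h$ be lsc and bounded below on a complete metric space $Y$, let $h(x)<\infty$, and let $r>0$. Then there is $\hat x\in Y$ with $h(\hat x)+r\,d(x,\hat x)\le h(x)$ and $h(\hat x)\le h(y)+r\,d(\hat x,y)$ for all $y\in Y$.
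* **Dini's criterion.** If $h:[0,1]\to\mathbb R$ is continuous and its lower right Dini derivative is at least $-c$ everywhere on $[0,1)$, then $h(1)\ge h(0)-c$.

## 2. Sublevel sets of the slope

In this section $X$ is complete and has a conical bicombing. The function $f$ is proper and lsc, satisfies (S), and has quasiconvex slope. We fix $\sigma\ge0$ and assume that
$$
f+r\,d(o,\cdot)\ \text{ is bounded below for every }r>\sigma.\tag{2}
$$
In particular, $f$ is bounded below on bounded sets. Put
$$
C_r=\{s_f\le r\},\qquad D=\{s_f<\infty\},\qquad A_r(x)=\{y: f(y)+r\,d(x,y)\le f(x)\}.
$$
By quasiconvexity, $[x,y]_t\in C_r$ whenever $x,y\in C_r$.

**Lemma 1.** *Let $r>\sigma$.*

(a) *If $f(x)<\infty$, then $A_r(x)$ is closed and bounded, and it meets $C_r$.*

(b) *If $x\in C_r$, then $f(x)\le f(y)+r\,d(x,y)$ for all $y\in X$.*

(c) *$C_r$ is nonempty and closed.*

(d) *If $f(x)<\infty$, there are $x_j\in D$ with $x_j\to x$ and $f(x_j)\le f(x)$.*

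*Proof.* (a) The set $A_r(x)$ is closed because $f$ is lsc. It is bounded by (2), applied with a constant in $(\sigma,r)$. Ekeland's principle on $A_r(x)$ gives $\hat x\in A_r(x)$ with $f(\hat x)\le f(y)+r\,d(\hat x,y)$ for all $y\in A_r(x)$. A point $y\in X$ violating this inequality would lie in $A_r(\hat x)\subset A_r(x)$. So the inequality holds for all $y\in X$, and $s_f(\hat x)\le r$.

(b) First let $y\in C_r$. The geodesic from $x$ to $y$ lies in $C_r$. Hence $t\mapsto f([x,y]_t)$ is finite, is continuous by (S), and has lower right Dini derivative at least $-r\,d(x,y)$. Dini's criterion gives the claim.

Now let $y$ be any point with $f(y)<\infty$, and choose $\hat y\in A_r(y)\cap C_r$. Then
$$
f(x)\le f(\hat y)+r\,d(x,\hat y)\le f(\hat y)+r\,d(y,\hat y)+r\,d(x,y)\le f(y)+r\,d(x,y).
$$

(c) The set $C_r$ is nonempty by (a). By (b) it equals $\bigcap_y\{x: f(x)\le f(y)+r\,d(x,y)\}$, which is closed.

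(d) For integers $j\ge r$ choose $x_j\in A_j(x)\cap C_j$. Since $A_j(x)\subset A_r(x)$, we have $j\,d(x,x_j)\le f(x)-\inf_{A_r(x)}f<\infty$. ∎

By (d), (1) and lower semicontinuity, it suffices to prove the convexity inequalities in Theorems A and B for $x,y\in D$.

**Lemma 2 (descent chains).** *Let $\sigma<\rho<R$, $x\in C_R$ and $\varepsilon>0$. For every sufficiently large $n$, with $r_k=R(\rho/R)^{k/n}$, there are points $x_k\in C_{r_k}$, $0\le k\le n$, such that $x_0=x$, $x_n\in A_\rho(x)$, and*
$$
\sum_{k=1}^n r_{k-1}\,d(x_{k-1},x_k)\le f(x)-f(x_n)+\varepsilon.\tag{3}
$$

*Proof.* Choose successively $x_k\in A_{r_k}(x_{k-1})\cap C_{r_k}$. Summing gives
$$
\sum_{k=1}^n r_k\,d(x_{k-1},x_k)\le f(x)-f(x_n).
$$
Since $r_k\ge\rho$, this implies $x_n\in A_\rho(x)$. Since $r_{k-1}=(R/\rho)^{1/n}r_k$, the left side of (3) exceeds $f(x)-f(x_n)$ by at most
$$
\big((R/\rho)^{1/n}-1\big)\Big(f(x)-\inf_{A_\rho(x)}f\Big).
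$$
This tends to $0$ as $n\to\infty$. ∎

## 3. Proof of Theorem A

Condition (2) holds with $\sigma=0$. Fix $t\in(0,1)$, and for $x,y\in D$ define the convexity defect
$$
\Delta(x,y)=f([x,y]_t)-(1-t)f(x)-tf(y).
$$
If $x,y\in C_\rho$ with $\rho>0$, then Lemma 1(b) at the point $[x,y]_t$ gives
$$
\Delta(x,y)\le2t(1-t)\rho\,d(x,y)\le\tfrac12\rho\,d(x,y).\tag{4}
$$

**Step 1: the defect persists at lower slopes.** Let $x,y\in C_R$, $0<\rho<R$ and $\varepsilon>0$. Take chains $(x_k)$ and $(y_k)$ from Lemma 2 with the same $n$. Then $z_k=[x_k,y_k]_t$ lies in $C_{r_k}$. By Lemma 1(b), (1) and (3),
$$
\begin{aligned}
f(z_0)-f(z_n)&\le\sum_{k=1}^n r_{k-1}\,d(z_{k-1},z_k)\\
&\le(1-t)\big(f(x)-f(x_n)\big)+t\big(f(y)-f(y_n)\big)+\varepsilon.
\end{aligned}
$$
So the points $x_n\in C_\rho\cap A_\rho(x)$ and $y_n\in C_\rho\cap A_\rho(y)$ satisfy $\Delta(x_n,y_n)\ge\Delta(x,y)-\varepsilon$.

**Step 2: a persistent defect forces logarithmic decay.** Suppose that $x,y\in C_R$ for some $R>0$, and that $\Delta(x,y)>\delta>2\kappa$. Put $\rho_j=2^{-j}R$, $x^0=x$ and $y^0=y$. Apply Step 1 repeatedly, with errors whose sum is less than $\Delta(x,y)-\delta$. For $j\ge1$ this gives
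$$
x^j\in C_{\rho_j}\cap A_{\rho_j}(x^{j-1}),\qquad y^j\in C_{\rho_j}\cap A_{\rho_j}(y^{j-1}),\qquad\Delta(x^j,y^j)\ge\delta.
$$
Let
$$
L_j=d(o,x)+d(o,y)+\sum_{i=1}^j\big(d(x^{i-1},x^i)+d(y^{i-1},y^i)\big).
$$
Then $d(x^j,y^j)\le d(o,x^j)+d(o,y^j)\le L_j$. By (4), $\delta\le\rho_{j+1}L_j$ for all $j\ge0$. In particular, $L_0>0$ and $L_j\to\infty$. Moreover,
$$
\begin{aligned}
f(x)+f(y)-f(x^j)-f(y^j)&\ge\sum_{i=1}^j\rho_i(L_i-L_{i-1})\\
&\ge\delta\sum_{i=1}^j\frac{L_i-L_{i-1}}{L_{i-1}}\ \ge\ \delta\log\frac{L_j}{L_0}.
\end{aligned}
$$
By hypothesis, the left side is at most a constant plus $2\kappa\log(1+L_j)$. This contradicts $\delta>2\kappa$. Hence $\Delta\le2\kappa$ on $D\times D$, which proves the theorem. ∎

## 4. Proof of Theorem B

### 4.1. Necessity

Let $f$ be proper, lsc and convex. A finite lsc convex function on a compact interval is continuous, so (S) holds.

Let $f^*$ be the Fenchel conjugate of $f$, and let $v$ be the element of least norm in the nonempty closed convex set $\overline{\operatorname{dom}f^*}$. By the Brøndsted–Rockafellar theorem this set is the closure of the range of $\partial f$, so $v$ is the Crandall–Pazy direction.

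When $s_f(x)$ is finite, it equals $\min\{\|p\|:p\in\partial f(x)\}$ [1, Section 1.4]. Hence $\|v\|\le\inf s_f$. Given $\varepsilon>0$, choose $p\in\operatorname{dom}f^*$ with $\|p-v\|\le\varepsilon$. Then
$$
f-\langle v,\cdot\rangle+\varepsilon\|\cdot\|\ \ge\ f-\langle p,\cdot\rangle\ \ge\ -f^*(p).
$$
This proves (G).

For sufficiency, we will construct two convex majorants of $f$ on a sublevel set of the slope. They nearly touch $f$ at two given points, and their difference has a small Lipschitz constant.

### 4.2. A stability estimate for envelopes

Say that a pair of functions $\phi_1,\phi_2:H\to\mathbb R$ has property $P(r,\eta)$ if
$$
\operatorname{Lip}(\alpha\phi_1-\beta\phi_2)^2\le(\alpha-\beta)^2r^2+\alpha\beta\,\eta^2\qquad\text{for all }\alpha,\beta\ge0.
$$
This implies $\operatorname{Lip}(\phi_1-\phi_2)\le\eta$. The point of the next lemma is that $\eta$ does not increase.

**Lemma 3.** *Let $C\subset H$ be nonempty, closed and convex, and let $0<\rho<r$. For a convex $\rho$-Lipschitz function $\phi:H\to\mathbb R$, put*
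$$
T\phi(x)=\min_{y\in C}\{\phi(y)+r\|x-y\|\}.
$$
*Then $T\phi$ is convex and $r$-Lipschitz, and it equals $\phi$ on $C$. If two such functions $\phi_1,\phi_2$ have property $P(\rho,\eta)$, then $T\phi_1,T\phi_2$ have property $P(r,\eta)$.*

*Proof.* The function being minimized is convex, continuous and coercive in $y$, so the minimum is attained. The function $T\phi$ is convex by joint convexity in $(x,y)$, and it is clearly $r$-Lipschitz. It equals $\phi$ on $C$ because $\operatorname{Lip}\phi\le r$.

Write $g_i=T\phi_i$. Fix $x\notin C$, let $y_i\in C$ be minimizers, and put
$$
t_i=\|x-y_i\|/r>0,\qquad p_i=(x-y_i)/t_i.
$$
The continuous convex function $g_i$ is touched from above at $x$ by $\phi_i(y_i)+r\|\cdot-y_i\|$, whose gradient at $x$ is $p_i$. Therefore $g_i$ is differentiable at $x$, with gradient $p_i$. Since $g_i(x)=\phi_i(y_i)+\langle p_i,x-y_i\rangle$, the subgradient inequality gives
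$$
\phi_i(y)\ge\phi_i(y_i)+\langle p_i,y-y_i\rangle\qquad(y\in C).\tag{5}
$$
Since $\|p_1\|=\|p_2\|=r$, we also have
$$
\|\alpha p_1-\beta p_2\|^2=(\alpha-\beta)^2r^2+\alpha\beta\|p_1-p_2\|^2.\tag{6}
$$

Let $w=y_2-y_1=t_1p_1-t_2p_2$ and $\chi=t_1\phi_1-t_2\phi_2$. By (5),
$$
\chi(y_2)-\chi(y_1)\ge t_1\langle p_1,w\rangle-t_2\langle p_2,w\rangle=\|w\|^2.
$$
Hence $\|w\|\le\operatorname{Lip}\chi$. By (6) and $P(\rho,\eta)$,
$$
(t_1-t_2)^2r^2+t_1t_2\|p_1-p_2\|^2\le(t_1-t_2)^2\rho^2+t_1t_2\,\eta^2.
$$
It follows that $\|p_1-p_2\|\le\eta$.

Now fix $\alpha,\beta\ge0$ and put $\Lambda=((\alpha-\beta)^2r^2+\alpha\beta\eta^2)^{1/2}$. By (6), the continuous function $\alpha g_1-\beta g_2$ has gradient of norm at most $\Lambda$ outside $C$. On $C$ it equals $\alpha\phi_1-\beta\phi_2$, which is $\Lambda$-Lipschitz. Any segment meets $C$ in a closed subsegment, possibly empty. The mean value theorem on the remaining pieces shows that $\alpha g_1-\beta g_2$ is $\Lambda$-Lipschitz on $H$. ∎

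### 4.3. Convex majorants

For the rest of Section 4, assume (S) and (G), and put $\sigma=\|v\|$. Then (2) holds, so Section 2 applies. Also, $s_f\ge\sigma$ everywhere.

**Lemma 4.** *Let $\sigma<\rho<R$, $x^1,x^2\in C_R$ and $\varepsilon>0$. There are points $\hat x^i\in C_\rho\cap A_\rho(x^i)$, and a map $E$ sending convex $\rho$-Lipschitz functions on $H$ to convex $R$-Lipschitz functions on $H$, such that:*

(i) *$E\phi=\phi$ on $C_\rho$;*

(ii) *if $\phi\ge f$ on $C_\rho$, then $E\phi\ge f$ on $C_R$;*

(iii) *$E\phi(x^i)-f(x^i)\le\phi(\hat x^i)-f(\hat x^i)+\varepsilon$ for $i=1,2$;*

(iv) *$\operatorname{Lip}(E\phi_1-E\phi_2)^2\le2\rho\operatorname{Lip}(\phi_1-\phi_2)$.*

*Proof.* Take chains $(x^i_k)$ from Lemma 2 with the same $n$, and put $\hat x^i=x^i_n$. Given $\phi$, define
$$
h_n=\phi,\qquad h_{k-1}(x)=\min_{y\in C_{r_k}}\{h_k(y)+r_{k-1}\|x-y\|\},\qquad E\phi=h_0.
$$
By Lemmas 1(c) and 3, each $h_k$ is convex and $r_k$-Lipschitz, and $h_{k-1}=h_k$ on $C_{r_k}\supset C_\rho$. This gives (i).

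If $h_k\ge f$ on $C_{r_k}$, then Lemma 1(b) gives $h_{k-1}\ge f$ on $C_{r_{k-1}}$. This proves (ii).

Testing the minima along the chain gives
$$
h_0(x^i)\le\phi(\hat x^i)+\sum_{k=1}^n r_{k-1}\|x^i_{k-1}-x^i_k\|,
$$
so (iii) follows from (3).

For (iv), let $\delta=\operatorname{Lip}(\phi_1-\phi_2)\le2\rho$. If $\alpha\ge\beta\ge0$, then
$$
\operatorname{Lip}(\alpha\phi_1-\beta\phi_2)^2\le\big((\alpha-\beta)\rho+\beta\delta\big)^2\le(\alpha-\beta)^2\rho^2+2\alpha\beta\rho\delta.
$$
The case $\beta\ge\alpha$ is symmetric. So $\phi_1,\phi_2$ have property $P(\rho,\sqrt{2\rho\delta})$. Applying Lemma 3 $n$ times gives (iv). ∎

### 4.4. Descent in the direction $-v$

The next lemma is trivial when $v=0$.

**Lemma 5.** *For all $x\in D$ and $\tau\ge0$, we have $f(x-\tau v)\le f(x)-\tau\sigma^2$.*

*Proof.* Assume $\sigma>0$. Fix $R>\sigma+1$ with $x\in C_R$. For large integers $j$, put
$$
\rho_j=\sigma+j^{-2},\qquad\sigma_j=\sigma-j^{-2}>0.
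$$
Apply Lemma 4 with $\rho=\rho_j$, $x^1=x^2=x$ and $\varepsilon=1/j$. We obtain a map $E$ and a point $\hat x=\hat x^1$, both depending on $j$.

Apply Ekeland's principle to $f$ on the closed ball $\overline B(\hat x,j)$, starting from $\hat x$, with constant $\sigma_j$. The resulting point $b$ cannot be interior to the ball, since that would give $s_f(b)\le\sigma_j<\sigma$. Thus
$$
\|b-\hat x\|=j,\qquad f(b)\le f(\hat x)-\sigma_j\,j.
$$
Choose $y_j\in C_{\rho_j}\cap A_{\rho_j}(b)$ and put $l_j=\|x-y_j\|$. Adding the three descent inequalities gives
$$
f(y_j)\le f(x)-\sigma_j\big(\|x-\hat x\|+j+\|b-y_j\|\big)\le f(x)-\sigma_j\max\{j,l_j\}.\tag{7}
$$
So $f(y_j)\to-\infty$. Since $f$ is bounded below on bounded sets, $l_j\to\infty$.

Let $u_j=(x-y_j)/l_j$. By (G) and (7), for each $\varepsilon>0$ there is a constant $M_\varepsilon$ with
$$
\langle v,y_j\rangle-\varepsilon\|y_j\|-M_\varepsilon\le f(x)-\sigma_jl_j.
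$$
Dividing by $l_j$, and letting $j\to\infty$ and then $\varepsilon\to0$, gives $\liminf_j\langle v,u_j\rangle\ge\sigma=\|v\|$. The $u_j$ are unit vectors, so $u_j\to v/\sigma$ in norm.

Now take $\phi=f(y_j)+\rho_j\|\cdot-y_j\|$. By Lemma 1(b), $\phi\ge f$ on $C_{\rho_j}$. Also,
$$
\phi(\hat x)\le f(y_j)+\rho_j\|b-y_j\|+\rho_j\,j\le f(b)+\rho_j\,j\le f(\hat x)+2/j.
$$
By Lemma 4, the convex function $g=E\phi$ satisfies $g(y_j)=f(y_j)$ and $g(x)\le f(x)+3/j$. It also satisfies $g\ge f$ on $C_R$, which contains the segment from $x$ to $y_j$. Put $h=\tau\sigma$. When $l_j>h$, convexity of $g$ and (7) give
$$
f(x-hu_j)\le\Big(1-\frac h{l_j}\Big)g(x)+\frac h{l_j}\,g(y_j)\le f(x)+\frac3j-\sigma_jh.
$$
Let $j\to\infty$ and use lower semicontinuity. ∎

### 4.5. Sufficiency

Fix $x^1,x^2\in D$, and choose $R>\sigma$ with $x^1,x^2\in C_R$. Let $\sigma<\rho<R$, put $\omega=\sqrt{\rho^2-\sigma^2}$, and define
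$$
N(w)=\inf_{\tau\ge0}\{\rho\|w+\tau v\|-\tau\sigma^2\}.
$$
We have $\langle v,w\rangle\le N(w)\le\rho\|w\|$. The expression in braces is jointly sublinear in $(w,\tau)$, so $N$ is sublinear. Hence $N$ is convex and $\rho$-Lipschitz.

Every subgradient $p$ of $N$ satisfies $\langle p,\cdot\rangle\le N$. In particular, $\|p\|\le\rho$ and $-\langle p,v\rangle\le N(-v)\le-\sigma^2$. It follows that $\|p-v\|\le\omega$. Therefore $N-\langle v,\cdot\rangle$ is $\omega$-Lipschitz.

Given $\varepsilon>0$, take $\hat x^1,\hat x^2$ and $E$ from Lemma 4, and put
$$
\phi_i=f(\hat x^i)+N(\cdot-\hat x^i).
$$
Then $\phi_i(\hat x^i)=f(\hat x^i)$ and $\operatorname{Lip}(\phi_1-\phi_2)\le2\omega$. For $y\in C_\rho$ and $\tau\ge0$, Lemmas 1(b) and 5 give
$$
f(y)\le f(\hat x^i-\tau v)+\rho\|y-\hat x^i+\tau v\|\le f(\hat x^i)-\tau\sigma^2+\rho\|y-\hat x^i+\tau v\|.
$$
So $\phi_i\ge f$ on $C_\rho$. By Lemma 4, the convex functions $g_i=E\phi_i$ satisfy
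$$
g_i\ge f\ \text{ on }C_R,\qquad g_i(x^i)\le f(x^i)+\varepsilon,\qquad\operatorname{Lip}(g_1-g_2)\le\eta:=2\sqrt{\rho\omega}.
$$
Consequently,
$$
g_1(x^2)\le g_2(x^2)+(g_1-g_2)(x^1)+\eta\|x^1-x^2\|\le f(x^2)+2\varepsilon+\eta\|x^1-x^2\|.
$$
For $0<t<1$, the point $z=(1-t)x^1+tx^2$ lies in $C_R$, and so
$$
f(z)\le g_1(z)\le(1-t)f(x^1)+tf(x^2)+2\varepsilon+\eta\|x^1-x^2\|.
$$
Let $\varepsilon\to0$ and $\rho\downarrow\sigma$. Then $\eta\to0$, and the convexity inequality follows. This proves Theorem B. ∎

## 5. Sharpness

We use the classical value-function construction for eikonal equations (compare [3, Remark 4.6]). Let $\ell\ge0$ be continuous on a Banach space. Let $d_\ell(x,y)$ be the infimum of $\int\ell(\xi)\|\dot\xi\|$ over polygonal paths $\xi$ from $x$ to $y$.

**Lemma 6.** *Let $Z$ be nonempty and closed. Let $u$ be a real function on the space with $|u(x)-u(y)|\le d_\ell(x,y)$ for all $x,y$. Then*
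$$
f(x)=\inf_{y\in Z}\{u(y)+d_\ell(x,y)\}
$$
*is locally Lipschitz. Moreover, $f\ge u$, with equality on $Z$, and $s_f\le\ell$, with equality outside $Z$.*

*Proof.* The assertions comparing $f$ and $u$ are immediate. We have $|f(x)-f(x')|\le d_\ell(x,x')$, and this is at most $\|x-x'\|$ times the maximum of $\ell$ on the segment from $x$ to $x'$. So $f$ is locally Lipschitz and $s_f\le\ell$.

Let $0<h<\operatorname{dist}(x,Z)$. Take a path from $x$ to $Z$ that realizes $f(x)$ up to $h^2$, and let $x'$ be its first point at distance $h$ from $x$. Then
$$
f(x)+h^2\ge f(x')+h\inf_{\overline B(x,h)}\ell.
$$
Letting $h\to0$ gives $s_f(x)\ge\ell(x)$. ∎

**Remark 7 (quasiconvexity is optimal).** Let $\ell\ge0$ be continuous and not quasiconvex, and choose $r$ so that $Z=\{\ell\le r\}$ is not convex. Apply Lemma 6 with weight $(\ell-r)^+$ and $u=0$. This gives a continuous $f\ge0$ with $s_f=(\ell-r)^+$. Its set of minimizers is $Z$, so $f$ is not convex.

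Now consider conditions on a continuous slope that are preserved by the truncations $\ell\mapsto(\ell-r)^+$. By the above and Theorem A, quasiconvexity is the weakest such condition that forces every continuous function bounded below to be convex.

### Proof of Theorem C

We construct a family of steepest descent curves, indexed by $\theta\in[0,1]$, that separate linearly while the slope decays like the inverse of the distance. This leaves room to add a strictly concave function of $\theta$ without changing the slope.

Write points as $z=(a,b)\in\mathbb R^3\times\mathbb R^3$, with the $\ell^1$ norm, and let $\Sigma(z)$ be the sum of the six coordinates. Let $e_n$ be the standard basis of $\mathbb R^3$, with indices taken modulo $3$. Put $I_n=[2^n,2^{n+1}]$ for $n\ge0$.

**Step 1: the curves.** For $s\in I_n$, put
$$
\gamma(s)=\frac{2^n}{7}(e_n+2e_{n+1}+4e_{n+2})+(s-2^n)e_n.
$$
These formulas agree at common endpoints. For $\theta\in[0,1]$ and $s\ge1$, let
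$$
z_\theta(s)=\big(\theta\gamma(s),(1-\theta)\gamma(s)\big).
$$
We have $\Sigma(z_\theta(s))=s$. All coordinates are nondecreasing in $s$, so $\|z_\theta(s)-z_\theta(s')\|_1=|s-s'|$.

Let $Z$ be the closed set of all points $z_\theta(s)$. Let $K_n$ be the convex hull of those with $s\in I_n$.

**Step 2: the slope.** Put
$$
\psi_n(s)=\tfrac32\,2^{-n}-\tfrac12\,4^{-n}s,\qquad\psi=\sup_{n\ge0}\psi_n.
$$
The function $\psi_n$ interpolates $1/s$ at the endpoints of $I_n$. Thus $\psi=\psi_n$ on $I_n$, and $\psi=\psi_0$ on $(-\infty,1]$. In particular $\psi>0$, and $\psi(s)\le\frac9{8s}$ for $s\ge1$. Comparing $\psi_n$ with $\psi_{n+1}$ to the right of $I_n$, and with $\psi_{n-1}$ to the left, gives
$$
\psi(s)-\psi_n(s)\ge\tfrac38\,4^{-n}\operatorname{dist}(s,I_n)\qquad(s\ge1).\tag{8}
$$
Define
$$
\ell(z)=\sup_{n\ge0}\Big\{\psi_n(\Sigma(z))+\tfrac14\,4^{-n}\operatorname{dist}(z,K_n)\Big\}\ \ge\ \psi(\Sigma(z)).
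$$
Since $\operatorname{dist}(z_\theta(s),K_n)\le\operatorname{dist}(s,I_n)$, inequality (8) shows that
$$
\ell(z_\theta(s))=\psi(s).\tag{9}
$$
The function $\ell$ is a supremum of convex $1$-Lipschitz functions, and it is finite on $Z$. So it is finite everywhere, convex and $1$-Lipschitz.

**Step 3: a subsolution that depends on $\theta$.** Put $q_n=\frac72\,2^{-n}e_{n+1}$. Then
$$
\langle q_n,\gamma(s)\rangle=\langle q_{n+1},\gamma(s)\rangle=1\qquad(s\in I_n).\tag{10}
$$
Let $q:\mathbb R\to\mathbb R^3$ equal $q_0$ on $(-\infty,1]$ and be affine on each $I_n$, with $q(2^n)=q_n$. Define the continuous function
$$
u(z)=-\int_1^{\Sigma(z)}\psi(s)\,ds+\frac1{14}\arctan\big\langle q(\Sigma(z)),a\big\rangle.
$$
By (10),
$$
u(z_\theta(s))=-\int_1^s\psi+\frac1{14}\arctan\theta.\tag{11}
$$

On the closed slab $\{\Sigma\in I_n\}$, the function $u$ is the restriction of a smooth function. With $s=\Sigma(z)$, each of its six partial derivatives has the form
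$$
-\psi(s)+\mu c+\mu\,2^{-n}\langle q_{n+1}-q_n,a\rangle,
$$
where $0<\mu\le\frac1{14}$, and $c$ is either $0$ or a coordinate of $q(s)$. Since $0\le\mu c\le\frac14\,2^{-n}\le\psi(s)$, we have $|-\psi(s)+\mu c|\le\psi(s)$.

By (10), the linear functional $z\mapsto\langle q_{n+1}-q_n,a\rangle$ vanishes on $K_n$. Its norm is $\frac72\,2^{-n}$. Hence every partial derivative has absolute value at most
$$
\psi_n(s)+\tfrac14\,4^{-n}\operatorname{dist}(z,K_n)\le\ell(z).
$$
On $\{\Sigma\le1\}$ the function $q$ is constant, and the same computation gives the bound $\psi(s)\le\ell(z)$.

Every segment splits into finitely many pieces, each contained in one of these regions. The dual norm is the maximum norm, so integration gives $|u(z)-u(z')|\le d_\ell(z,z')$ for all $z,z'$.

**Step 4: the solution.** Let $f$ be given by Lemma 6. Then $s_f=\ell$ outside $Z$. On $Z$ we have $f=u$, so (11) and (9) give
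$$
s_f(z_\theta(s))\ge\lim_{h\downarrow0}\frac{f(z_\theta(s))-f(z_\theta(s+h))}{h}=\psi(s)=\ell(z_\theta(s)).
$$
Hence $s_f=\ell$ everywhere, and $s_f$ is convex and Lipschitz.

The map $\theta\mapsto z_\theta(1)$ is affine, while $f(z_\theta(1))=\frac1{14}\arctan\theta$ is strictly concave on $[0,1]$. So $f$ is not convex. Finally,
$$
f(z)\ge u(z)\ge-\tfrac98\log(1+\|z\|_1)-1.
$$
The function $\frac89\kappa f$ has all the required properties. ∎

## 6. Proof of Corollary D

Let $\ell=s_f=s_g$ and $D=\{\ell<\infty\}$. The set $D$ is convex, and it is nonempty by Lemma 1. For $c\in\mathbb R$, put $h_c=\min\{f,g+c\}$. This function is proper and lsc.

We claim that $s_{h_c}=\ell$. If $f(x)<g(x)+c$, then $g+c>f(x)$ near $x$ by lower semicontinuity, so $s_{h_c}(x)=s_f(x)$. The opposite strict inequality is symmetric. If $f(x)=g(x)+c$, then $s_{h_c}(x)=\max\{s_f(x),s_g(x)\}$. This proves the claim.

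It follows that $h_c$ satisfies (S) and the same growth condition as $f$ and $g$. By Theorem A or Theorem B, the functions $f$, $g$ and $h_c$ are all convex.

Restrict $f$ and $g$ to a segment in $D$. The restrictions are continuous and convex. At an interior point where both are differentiable, choose $c$ so that $f=g+c$ there. If the two derivatives differed, the left derivative of $h_c$ at that point would exceed its right derivative, contradicting convexity. So the derivatives agree almost everywhere, and $f-g$ is constant on the segment. Hence $f=g+c$ on $D$ for a single constant $c$.

If $f(x)<\infty$, take $x_j\in D$ as in Lemma 1(d). Then
$$
g(x)+c\le\liminf_j\big(g(x_j)+c\big)=\liminf_jf(x_j)\le f(x).
$$
Exchanging the roles of $f$ and $g+c$ gives $f=g+c$ everywhere. ∎
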